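# Core decompositions of planar compacta from the non-planarity of $K_{3,3}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loridant, Luo and Yang proved that every planar compactum has a finest monotone decomposition whose quotient is a Peano compactum, and that this decomposition is generated by the Schönflies relation. We give a short proof of the full theorem. Its geometric content is one fact: three disjoint continua outside three disjoint discs cannot each touch all three discs. The same proof shows that the decomposition exists for compacta in any closed surface.

## 1. Introduction

### The theorem

A *compactum* is a compact metric space, and a *continuum* is a nonempty connected compactum. A compactum is a *Peano compactum* if its components are locally connected and, for each $\varepsilon>0$, only finitely many of them have diameter at least $\varepsilon$. A map between compacta is *monotone* if it is continuous, onto, and has connected fibres. Limits of sets are taken in the Hausdorff metric.

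A *disc* is a component of the complement of a Jordan curve in the sphere $\hat{\mathbb C}$; thus discs are open. Two disjoint Jordan curves bound discs $D_1,D_2$ with disjoint closures, and the closed annulus between the curves is $\hat{\mathbb C}\setminus(D_1\cup D_2)$. So [LLY, Definition 4] reads as follows.

**Definition.** Let $K\subset\hat{\mathbb C}$ be compact. A pair $(x,y)\in K\times K$ belongs to the *Schönflies relation* $R_K$ if $x=y$, or if there are

- discs $D_1,D_2$ with disjoint closures, with $x\in\partial D_1$ and $y\in\partial D_2$, and
- distinct components $Q_1,Q_2,\dots$ of $K\setminus(D_1\cup D_2)$, each meeting both $\partial D_1$ and $\partial D_2$, that converge to a set containing $x$ and $y$.

The *Schönflies equivalence* $\sim$ is the smallest closed equivalence relation on $K$ containing $R_K$.

**Theorem** ([LLY, Theorems 5–7]). *Let $K\subset\hat{\mathbb C}$ be compact. Then:*

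*(a) every class of $\sim$ is a continuum;*

*(b) $K/{\sim}$ is a Peano compactum;*

*(c) every monotone map of $K$ onto a Peano compactum factors through $K\to K/{\sim}$.*

In other words, among the upper semicontinuous decompositions of $K$ into continua whose quotient is a Peano compactum, one refines all the others, and it consists of the classes of $\sim$. It is called the *core decomposition of $K$ with Peano quotient*.

### Previous work

Blokh, Curry and Oversteegen constructed this decomposition for unshielded continua [BCO1] and unshielded compacta [BCO2]. I know of two proofs of the general theorem.

The original proof [LLY] treats (a), (b) and (c) by three separate geometric arguments. They rest on separation lemmas that produce arcs and Jordan curves between components of a compact set, using brick-wall tilings and Torhorst's theorem. The proof of (c) builds an ordered infinite sequence of such arcs, and then a sequence of Jordan domains that trap pieces of $K$.

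Luo, Thuswaldner, Yao and Zhang [LTYZ, Theorem 2.3] extended the theorem to closed surfaces in 2026. Their proof has the same three parts. Its tools again include brick-wall tilings, Torhorst's theorem and separating arcs, together with a trapping lemma [LTYZ, §3]. They remark that there might be a more direct approach to existence.

In related work, Luo, Yang and Yao [LYY] characterized the closure of $R_K$ by pairs of small round discs, using the separation lemmas of [LLY].

### What is new

The contribution of this paper is the proof. It uses no result from the papers above, and it is simpler in three ways.

1. **Nothing is separated, ordered or trapped.** No curve is constructed in the complement of $K$. One lemma on three discs (Lemma 1) replaces the tilings, Torhorst's theorem and all the separation lemmas.
2. **One argument covers all compacta.** Both ways of failing to be a Peano compactum produce the same kind of limit continuum (Lemma 3), so a single planar argument handles both.
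3. **Part (a) needs no geometric argument of its own.** It follows formally from the lemmas that give (b) and (c).

Several ingredients are old. Lemma 1 is a form of the three utilities puzzle, and is akin to Moore's triod theorem [M]. Collapsing limits of disjoint continua is the idea of [BCO2]; we collapse only some of these limits. Lemma 3 adapts the classical construction of continua of convergence [N, Ch. V]. Testing a pair of points with two small discs follows [LYY]. The final step is the monotone–light factorization of Eilenberg and Whyburn [W, Ch. VIII].

## 2. Textbook facts

We use the following facts. See [N, Chs. III–V] and [W, Chs. VII–VIII] for the first three, and [MT, Ch. 2] for the last.

**Limits.** In a compactum, every sequence of nonempty compact sets has a convergent subsequence. A limit of continua is a continuum. Continuous maps commute with limits.

**Quotients.** The upper semicontinuous decompositions of a compactum into compact sets are those given by closed equivalence relations, and their quotients are compact and metrizable. The preimage of a continuum under a monotone map is a continuum.

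**Cut wires and boundary bumping.** If $A_1,A_2$ are closed subsets of a compactum $X$ and no continuum in $X$ meets both, then $X$ is a disjoint union of closed sets $X_1\supset A_1$ and $X_2\supset A_2$. If a continuum $C$ meets an open set $G$, then every component of $C\setminus G$ meets $\partial G$.

**The sphere.** Every disc is carried to the unit disc by a homeomorphism of $\hat{\mathbb C}$ (the Schönflies theorem). The graph $K_{3,3}$ is not planar, and contracting edges of a finite graph preserves planarity.

We will use two immediate consequences, valid in any metric space.

**(A)** *If a continuum $C$ meets two open sets $G_1,G_2$ with disjoint closures, then $C\setminus(G_1\cup G_2)$ contains a continuum meeting both $\partial G_1$ and $\partial G_2$.*

Otherwise $C\setminus(G_1\cup G_2)$ is a disjoint union of closed sets $X_i\supset C\cap\partial G_i$, $i=1,2$. The two sets $X_i\cup(C\cap\overline{G_i})$ then disconnect $C$.

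**(B)** *Let $X$ be compact, $G$ open, and $Q$ a component of $X\setminus G$. If a continuum $E\subset X$ meets $Q$ but misses $Q\cap\partial G$, then $E\subset Q$.*

The component of $E\setminus G$ through a point of $E\cap Q$ lies in $E\cap Q$, so it misses $\partial G$. By boundary bumping, $E$ misses $G$. Hence $E\subset Q$.

## 3. The proof

### Three discs

**Lemma 1.** *Let $D_1,D_2,D_3$ be discs with pairwise disjoint closures, and let $N=\hat{\mathbb C}\setminus(D_1\cup D_2\cup D_3)$. In any family of pairwise disjoint continua in $N$, at most two meet all three curves $\partial D_i$.*

*Proof.* Suppose that $Q_1,Q_2,Q_3$ do, and choose $p_{ij}\in\partial D_i\cap Q_j$. By the Schönflies theorem, $N$ is locally a plane or a closed half-plane. So the $Q_j$ have pairwise disjoint connected open neighbourhoods $O_j$ in $N$, and these are arcwise connected.

In $O_j$, join $p_{1j}$ to $p_{2j}$ by an arc. If $p_{3j}$ is not on this arc, add an arc in $O_j$ from $p_{3j}$ that stops on first reaching it. This gives disjoint finite trees $T_j\subset N$ with $p_{1j},p_{2j},p_{3j}\in T_j$.

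View each $D_i$ as the unit disc and draw the radii to $p_{i1},p_{i2},p_{i3}$. The nine radii and the three trees form a finite graph embedded in the sphere. Contracting each $T_j$ to a vertex gives $K_{3,3}$, a contradiction. ∎

### Peano quotients collapse the Schönflies relation

**Lemma 2.** *If $f:K\to Y$ is a monotone map onto a Peano compactum and $(x,y)\in R_K$, then $f(x)=f(y)$.*

*Proof.* Assume $x\ne y$. Take $D_1,D_2,Q_n$ as in the definition of $R_K$, and put $G=D_1\cup D_2$ and $L=\lim Q_n$. After passing to a subsequence, the sets $Q_n\cap\partial G$ converge to a set $Z\subset\partial G$.

*The set $Z$ has at most two points.* Suppose $z_1,z_2,z_3\in Z$ are distinct. For each $i$, view the disc $D_k$ with $z_i\in\partial D_k$ as the unit disc. A short chord cuts off a disc $\Delta_i\subset D_k$ whose boundary contains a neighbourhood of $z_i$ in $\partial G$. If the chords are short enough, the $\Delta_i$ have disjoint closures. Every $Q_n$ avoids the $\Delta_i$, and for all large $n$ it meets all three curves $\partial\Delta_i$. This contradicts Lemma 1.

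Now suppose $f(x)\ne f(y)$. Then the continuum $f(L)$ is infinite, so there is a point $p\in f(L)\setminus f(Z)$. The continua $f(Q_n)$ converge to $f(L)$, so their diameters eventually exceed $\frac12\operatorname{diam}f(L)$. Only finitely many components of $Y$ are that large. After passing to a subsequence, all $f(Q_n)$ lie in one component $P$, and then $p\in P$.

Since $P$ is locally connected, $p$ has a compact connected neighbourhood $V$ in $P$ that misses $f(Z)$. Then $E=f^{-1}(V)$ is a continuum that misses $Z$. For all large $n$:

- $E$ meets $Q_n$, because $f(Q_n)\subset P$ and $p\in\lim f(Q_n)$;
- $E$ misses $Q_n\cap\partial G$, because these sets converge to $Z$.

By (B), $E\subset Q_n$ for all large $n$. This is impossible, since the $Q_n$ are disjoint. ∎

### A criterion for a Peano quotient

Call a continuum $L$ in a compactum $X$ a *split limit* if $L=\lim C_n$, where the $C_n$ are continua lying in distinct components of some open subset $W$ of $X$ **that contains $L$**. The next lemma does not involve the plane.

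**Lemma 3.** *If a monotone map $g:X\to Y$ between compacta is constant on every split limit in $X$, then $Y$ is a Peano compactum.*

*Proof.* We first show that every split limit $L$ in $Y$ is a point. Take $C_n$ and $W$ as in the definition. The continua $g^{-1}(C_n)$ lie in distinct components of $g^{-1}(W)$, and a subsequence converges to a continuum $L'$ with $g(L')=L$. Thus $L'\subset g^{-1}(W)$, so $L'$ is a split limit and $L$ is a point.

Taking $W=Y$, we see that $Y$ has only finitely many components of diameter at least $\varepsilon$. Otherwise a sequence of them would converge to a split limit of diameter at least $\varepsilon$.

Suppose that a component $P$ of $Y$ is not locally connected. Then for some open $W\subset Y$, some component $A$ of $W\cap P$ is not open in $P$. So there are points $p_n\in(W\cap P)\setminus A$ converging to a point $p\in A$. Note that $A$ is also a component of $W$. Components of $W$ are closed in $W$, so each contains only finitely many of the $p_n$. We may therefore assume that the $p_n$ lie in distinct components of $W$, and that they all lie in a closed ball $F\subset W$ with centre $p$ and radius $r>0$.

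The continuum $P$ meets several components of $W$, so $P\not\subset F$. By boundary bumping, the component $C_n$ of $P\cap F$ through $p_n$ contains a point at distance $r$ from $p$. A subsequence of the $C_n$ converges to a continuum in $F\subset W$ containing $p$ and a point at distance $r$ from $p$. This is a split limit with more than one point, a contradiction. ∎

### The Schönflies equivalence meets the criterion

**Lemma 4.** *If $L$ is a split limit in $K$ and $x,y\in L$, then $x\sim y$.*

*Proof.* Assume $x\ne y$, and take $C_n$ and $W$ as in the definition. Cover the compact set $K\setminus W$ by finitely many round discs $B_1,\dots,B_k$ whose closures miss $L$, and let $B$ be their union (possibly empty). Let $D_1,D_2$ be the round discs of radius $r$ about $x,y$, where $r$ is so small that $\overline{D_1}$, $\overline{D_2}$ and $\overline B$ are pairwise disjoint. Put $X=K\setminus(D_1\cup D_2)$.

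For large $n$, the continuum $C_n$ misses $B$ and meets both $D_1$ and $D_2$. By (A), some component $Q_n$ of $X\setminus B$ meets $C_n$, $\partial D_1$ and $\partial D_2$. Since $X\setminus B\subset W$, the sets $Q_n$ and $C_n$ lie in the same component of $W$. Hence the $Q_n$ are pairwise disjoint.

By Lemma 1 for the discs $D_1,D_2,B_j$, at most two of the $Q_n$ meet $\partial B_j$. So all but at most $2k$ of them miss $\partial B$. Each such $Q_n$ is a component of $X$, by (B) with $G=B$ and with $E$ the component of $X$ containing $Q_n$.

Thus infinitely many components of $K\setminus(D_1\cup D_2)$ meet both $\partial D_1$ and $\partial D_2$. A subsequence converges, and its limit contains points $x_r\in\partial D_1$ and $y_r\in\partial D_2$. By definition, $(x_r,y_r)\in R_K$. Let $r\to0$. Since $\sim$ is closed, $x\sim y$. ∎

### Proof of the Theorem

Write $x\approx y$ if $x$ and $y$ lie in the same component of a class of $\sim$. This is an equivalence relation contained in $\sim$, and its classes are continua.

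It is also closed. Suppose $x_n\approx y_n$, with $x_n\to x$ and $y_n\to y$. Along a subsequence, the $\approx$-classes of the $x_n$ converge to a continuum containing $x$ and $y$. This continuum lies in one class of $\sim$, because $\sim$ is closed. So $x\approx y$.

The projection $K\to K/{\approx}$ is therefore a monotone map between compacta. Split limits are connected, so by Lemma 4 this map is constant on each of them. By Lemma 3, $K/{\approx}$ is a Peano compactum. By Lemma 2, $\approx$ contains $R_K$. The minimality of $\sim$ now shows that $\approx$ and $\sim$ are equal. This proves (a) and (b).

Finally, let $f$ be a monotone map of $K$ onto a Peano compactum. The relation $f(x)=f(y)$ is a closed equivalence relation, and it contains $R_K$ by Lemma 2. So it contains $\sim$, which proves (c). ∎

## 4. Closed surfaces

The proof uses only that the bound in Lemma 1 is finite. It therefore also gives the existence statement of [LTYZ, Theorem 2.3].

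**Corollary.** *Every compactum $K$ in a closed connected surface $\Sigma$ has a core decomposition with Peano quotient.*

*Proof.* Let "disc" now mean the image of the unit disc under a homeomorphism of $\mathbb C$ onto an open subset of $\Sigma$. Define $R_K$ and $\sim$ by the same words as in Section 1.

Suppose that $m\ge2$ disjoint continua lie outside three discs with disjoint closures, and that each meets all three boundaries. The proof of Lemma 1 embeds $K_{3,m}$ in $\Sigma$. This graph is simple and bipartite, with $m+3$ vertices and $3m$ edges. Euler's inequality for such graphs [MT, Chs. 3–4] gives
$$3m\le 2\bigl(m+3-\chi(\Sigma)\bigr),\qquad\text{that is,}\qquad m\le 6-2\chi(\Sigma).$$
So Lemma 1 holds on $\Sigma$ with $6-2\chi(\Sigma)$ in place of two. In Lemma 4, take the discs to be round in local coordinates, and replace $2k$ by $(6-2\chi(\Sigma))k$. The rest of Section 3 is unchanged, so (a), (b) and (c) hold. ∎

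On a general surface, [LTYZ] generate the core decomposition by a relation defined with quadrilaterals. The corollary generates it with pairs of discs, and we do not reprove the quadrilateral description.
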